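# Commuting layer transfer matrices on the seventeen flat orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct completely integrable $q$-boson lattice models on all seventeen compact flat orbifolds of dimension two. These include the rectangle and three triangles with reflecting walls. The lattice consists of closed billiard trajectories. Its crossings carry the $L$ matrix of the tetrahedron equation, and its reflection points carry the $K$ matrix of Kuniba and Pasquier. We concatenate as many layers as the point group has elements, and impose a Hecke type relation at each corner and cone point. The resulting transfer matrices commute, and they contain as many algebraically independent Hamiltonians as there are $q$-bosons.

## 1. Introduction

The tetrahedron equation [Z], for instance in the form
$$L_{124}L_{135}L_{236}\mathscr R_{456}=\mathscr R_{456}L_{236}L_{135}L_{124},$$
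is a local condition on a three dimensional (3D) lattice model. Its intended consequence is global: a commuting family of transfer matrices for the quantum system living on a 2D layer. This requires a choice of shape for the layer.

One dimension lower there are two shapes, the circle and the interval. They are the compact quotients of the line, and are settled by the Yang-Baxter equation [Ba] and the reflection equation [Sk]. The corresponding shapes of a layer are the seventeen flat orbifolds $X=\mathbb R^2/\Gamma$, where $\Gamma$ is a wallpaper group. Four of them are plane polygons: the rectangle, the equilateral triangle, the right isosceles triangle and the half equilateral triangle.

The torus is well understood [BS, GK, IKTY]. A straight wall is governed by the 3D reflection equation [IK, KO]. Kuniba and Pasquier [KP] found a $q$-boson valued $K$ matrix for it and raised the problem of studying layer transfer matrices with boundary. Sergeev [Se] has constructed a completely integrable $q$-oscillator layer with a boundary of type B. One parameter commuting families with mixed boundary conditions appear in [KMO]. To our knowledge no complete commuting family was known for walls meeting at corners, or for cone points of order greater than two. The known local equations say nothing about such points. Moreover, a rotation of order 3, 4 or 6 preserves no direction along which the layer could be read as a spin chain.

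In this paper we treat all seventeen shapes at once. We draw closed billiard trajectories on $X$ and place a $q$-boson at each of their $n$ crossings and reflection points. **Our main result, Theorem 2, is that the associated layer transfer matrices commute and contain $n$ algebraically independent Hamiltonians.** A corner or cone point of order $r$ contributes $r-1$ free parameters.

The proof uses no intertwiner between layers. We regard the $N$-concatenation of $L$ and $K$ as a combination of $U_q(gl_N)$ diagrams on $X$. The product of two transfer matrices is then Turaev's coproduct of a single one with twice as many layers. We prove that this coproduct is cocommutative on a flat orbifold. Its failure would give a vector field on the space of spectral parameters, and Euclidean length forces that field to vanish.

Several ingredients are borrowed.

- The coproduct is due to Jaeger and Turaev [J, T]; see [Go] for framed surfaces.
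- Reading layers as exterior powers is skew Howe duality [BS, CKM, ST]. Dimer models were expanded in webs in [DKS, DKOPT].
- The diagrams at a wall belong to the $q$-Brauer and disoriented skein calculus [W, SSS].
- The relation at a cone point is of the cyclotomic type found in [EOR, BSW]; see also [CJR].

The paper is arranged as follows. Section 2 defines the model and states the theorem. Section 3 collects the rules for diagrams. Section 4 constructs the spectral parameters. Section 5 proves the cocommutativity. Section 6 deduces commutativity and completeness, and Section 7 gives a summary and some problems. Appendix A verifies the identities at a wall, and Appendix B contains examples.

Throughout we use
$$R=\mathbb C[[\hbar]],\quad q=e^\hbar,\quad z=q-q^{-1},\quad \operatorname{inv}(I,J)=\#\{(a,b)\in I\times J: a>b\}.$$
*Reduction* means reduction modulo $\hbar$.

## 2. $q$-boson lattice on a flat orbifold

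### 2.1 Billiard lattices

Let $\Lambda\subset\Gamma$ be the translations, $W=\Gamma/\Lambda\subset O(2)$ the point group, and $\Gamma^+,W^+$ the orientation preserving subgroups. Then $\Sigma=\mathbb R^2/\Gamma^+$ is a torus or a sphere with cone points. It equals $X$ or covers it twice.

The boundary of $X$ consists of *walls*. A *special point of order $r$* is a cone point of angle $2\pi/r$ or a corner of angle $\pi/r$. Its preimages in $\Sigma$ are cone points of order $r$.

We draw everything in oriented charts of $X$. By convention, reversing the orientation of a chart reverses all arrows and exchanges over and under. This matters only when the surface $X$ is not orientable.

A *billiard lattice* $\mathcal G$ is a finite union of closed billiard trajectories. They avoid the special points, have distinct reflection points, and meet only in transversal double points. For each trajectory we require:

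- the stabilizer in $\Gamma$ of its unfolded line is generated by a translation $\lambda$;
- the vectors $\det(w)w\lambda$ $(w\in W)$ are distinct;
- the number of reflections is even.

Generic lines of infinitely many slopes qualify. Each trajectory can be given an arrow that continues through its reflections, and we fix one.

The *vertices* are the crossings and the reflection points. We fix a chart at each vertex $v$. Let $\theta_v\in(0,\pi)$ be the angle between the two arrows at a crossing, or the deflection angle at a reflection point. Each edge $e$ carries a field $\xi_e\in\mathbb C^\times$.

### 2.2 $q$-boson valued $L$ and $K$ matrices

A crossing carries a $q$-boson with generators $\mathbf a^\pm$ and $\mathbf k^s$ $(s\in\mathbb R)$. Its relations, and the matrix we use, are
$$\mathbf k^s\mathbf a^\pm=q^{\pm s}\mathbf a^\pm\mathbf k^s,\qquad \mathbf a^\pm\mathbf a^\mp=1-q^{\mp1}\mathbf k^2,\qquad t=\begin{pmatrix}\mathbf a^-&\mathbf k\\-\mathbf k&\mathbf a^+\end{pmatrix}.\tag{1}$$
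The matrix $t$ acts on a basis $(+,-)$. A reflection point carries $\mathbf A^\pm,\mathbf K^s$, defined likewise with $q^2$ in place of $q$. Let $\mathcal A$ be the tensor product of these algebras over all vertices.

Let $N$ be a multiple of $|W|$. A state of an edge is the set $I\subset\{1,\dots,N\}$ of its occupied layers.

Draw a crossing with both arrows upward. Let $I,J$ be the states of the left and right incoming edges, and $\tilde I,\tilde J$ those of the left and right outgoing edges. In one layer write $+$ if only the left edge is occupied and $-$ if only the right one is. On these states the weight $L_a$ of layer $a$ is the entry of $t$. The other two states pass unchanged with weight 1. Set
$$\mathsf L^{\tilde I,\tilde J}_{I,J}=(-1)^{\operatorname{inv}(I,J)+\operatorname{inv}(\tilde I,\tilde J)}L_1L_2\cdots L_N.\tag{2}$$

At a reflection point, group the layers into pairs $\{2c-1,2c\}$. If the wall is on the right, write $+$ for a full pair and $-$ for an empty one. If it is on the left, exchange these names. On these states the weight $K_c$ of pair $c$ is the entry of $t|_{q\to q^2}$. A half filled pair passes unchanged with weight 1. Set
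$$\mathsf K_I^{\tilde I}=K_1K_2\cdots K_{N/2}.\tag{3}$$
These are the matrix products of [KP]. We assign $q$ to the bulk and $q^2$ to the wall, as in the 3D reflection equation of [KO].

### 2.3 Diagrams

A *diagram* consists of directed curves with over and under crossings, avoiding the special points. Curves may end perpendicularly on a wall in adjacent pairs. Both legs of a pair point to the wall (a *sink*), or both point away (a *source*).

In a disc, or a half-disc at a wall, a diagram has a tensor value. It is the sum over labels $1,\dots,N$ on its arcs, with the following weights.

- At a crossing of sign $\pm$, both strands may keep their labels. The weight is $q^{\pm1}$ if the labels are equal and 1 otherwise.
- The strands may instead *exchange* labels, provided the label of the overpassing strand decreases. The weight is $\pm z$.
- At a sink or source, read the labels from left to right, looking along the arrows. The weight is $q^{1/2}$ for $(2c-1,2c)$, $-q^{-1/2}$ for $(2c,2c-1)$, and 0 otherwise.
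- Label $a$ contributes $q^{(2a-N-1)\operatorname{rot}_a}$. Here $2\pi\operatorname{rot}_a$ is the total counterclockwise turning of the curves labelled $a$ in the flat metric, including their turns at exchanges.

In a disc this is the Reshetikhin-Turaev invariant for $U_q(gl_N)$. All four rules are unchanged by reversal of the chart. We consider diagrams up to isotopy and modulo all linear relations that hold among their values in discs and half-discs.

When $X\neq\Sigma$, a link $\alpha$ in $\Sigma$ has a *flattening* $\varphi(\alpha)$ on $X$. Over a chart, call the sheet of $\Sigma$ with matching orientation the front and the other one the back. Draw the front as it is. Draw the back below it, with arrows reversed and over and under exchanged. A passage through a wall becomes a sink or source whose left leg is the front one. For this last rule we fix an orientation near each boundary circle. If $X=\Sigma$, put $\varphi=\mathrm{id}$.

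### 2.4 Relations at cone points and corners

Near a cone point take $j+1$ counterclockwise strands with the positive braid $\sigma_1\cdots\sigma_j$. Close the inner $j$ strands around the point to get a tangle $Y_j$. Close the outermost strand as well to get a loop $B_{j+1}$. Put
$$Y(u)=\sum_{j\ge0}Y_ju^j,\qquad B(u)=1+z\sum_{j\ge1}B_ju^j.$$
These are unchanged by reversal of the chart. At a corner the same symbols denote their flattenings.

For each special point, of order $r$, choose
$$P(u)=1+p_1u+\dots+p_{r-1}u^{r-1}-u^r,\qquad p_i\in\hbar R.$$
With $m=N/r$ we impose
$$B(u)=\frac{P(q^{-m}u)}{P(q^mu)},\qquad P(q^mu)Y(u)\ \text{is a polynomial of degree}<r.\tag{4}$$
The first relation means $B_j=b_j$, where the right side is $1+z\sum b_ju^j$. Let $M_N$ be the $R$-module of closed diagrams on $X$ modulo the local relations and (4).

### 2.5 Layer transfer matrix

Let $e_1,\dots,e_N$ be the basis given by the labels. For $I=\{a_1<\dots<a_j\}$ let $e_I$ be the unit vector proportional to
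$$\sum_{\pi\in S_j}(-q^{-1})^{\operatorname{length}(\pi)}e_{a_{\pi(1)}}\otimes\dots\otimes e_{a_{\pi(j)}}.$$
These span the image of the $q$-antisymmetrizer on $j$ strands. We identify the state $I$ with $e_I$.

**Lemma 1.** *Fix the sizes of the edge states at a vertex. Then $\mathsf L$ and $\mathsf K$ are values of combinations of diagrams with coefficients in $\mathcal A$. Here all edges are drawn upward, and the wall is vertical.*

The proof is in Section 6.1. Replace each edge $e$ of $\mathcal G$ by $j_e$ antisymmetrized strands. Insert at each vertex the combination of Lemma 1, with its legs bent to meet the edges. Sum over $0\le j_e\le N$ with weights $\prod\xi_e^{j_e}$, and call the result $T_N^\circ\in\mathcal A\otimes M_N$. The layer transfer matrix is
$$T_N=\kappa^NT_N^\circ\kappa^N,\qquad \kappa=\prod_{\text{crossings}}\mathbf k_v^{-\theta_v/2\pi}\prod_{\text{reflections}}\mathbf K_v^{-\theta_v/4\pi}.\tag{5}$$
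Every $\psi\in\operatorname{Hom}_R(M_N,R)$ gives an operator $T(\psi)=(1\otimes\psi)T_N$.

**Theorem 2.** *Let $\Gamma$ be any wallpaper group, $N=|W|$, and $\mathcal G$ a billiard lattice with $n$ vertices. Choose any polynomials $P$ as above.*

(i) *For all fields and all $\psi,\psi'$, one has $[T(\psi),T(\psi')]=0$.*

(ii) *For generic fields, $n$ of the operators $T(\psi)$ are algebraically independent.*

The functional $\psi$ plays the role of the spectral parameter. Section 4 supplies a family $\psi_x$ with $x\in\mathbb T=\operatorname{Hom}(\Lambda,\mathbb C^\times)$.

We work with formal $\hbar$. The assertions amount to countably many rank conditions on matrices analytic in the parameters, so they also hold for generic complex values.

## 3. Basic properties of diagrams

### 3.1 Flattening

By Appendix A, flattening is invariant when a crossing or an arc is moved through a wall. It respects the local relations and (4) by construction.

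The appendix also shows that links in $\Sigma$ act on diagrams on $X$. One places the front part above the diagram and the back part below it. If $X=\Sigma$, the action is stacking.

*Flattening is surjective.* On each component of a diagram, declare the arcs between wall points alternately front and back. The arrows guarantee that this closes up to a curve in $\Sigma$. Modulo diagrams with fewer crossings, we may put the front above the back. A sink or source with its legs in the wrong order costs a factor $(-q)^{\pm1}$. Induction on the number of crossings finishes the proof. The same argument applies to diagrams with endpoints, each endpoint being assigned to the front or the back.

### 3.2 Cutting and classical limit

**Lemma 3.** *With fixed endpoints, the values of diagrams in a disc span a direct summand of the module of all tensors. Its reduction is the space of $GL_N$ invariants. The same holds in a half-disc with $Sp_N$.*

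*Proof.* Let $S$ be the span. In $S/\hbar S$, over and under crossings agree. By Section 3.1, a diagram in a half-disc comes from a tangle in the doubled disc. So in both cases $S/\hbar S$ is spanned by one diagram for each allowed pairing of the endpoints.

The first fundamental theorem of invariant theory says that these pairings span the classical invariants. The second says that their relations follow from the vanishing of the antisymmetrizer on $N+1$ strands. That antisymmetrizer vanishes for $q\ne1$ too. Thus $S/\hbar S$ maps isomorphically onto the invariants. ∎

Idempotents lift over $R$. After adding direct summands, every object in either diagram category is therefore a sum of simple objects, with $\operatorname{Hom}(V,V')=\delta_{V,V'}R$.

Cut a surface along an arc joining a puncture or free boundary to another such point or to a wall. Decompose the identity across the cut. The module of diagrams becomes the direct sum, over $V$, of the modules of the cut surface with $V$ on both banks. This is the usual excision property [Co]. Being local, (4) may be imposed before or after cutting.

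By the Peter-Weyl theorem, the module of a punctured surface thus reduces to the polynomial covariants of *connections*. Here a connection is a local system of rank $N$, dualized under reversal of the chart, with a flat symplectic form on each wall.

Let $g$ be the monodromy at a special point. At a corner it is the ratio of the two forms. Then (4) reduces to
$$g^r=1,\qquad \operatorname{tr}g^j=0\quad(0<j<r).\tag{6}$$
Representations of finite groups are rigid, so (6) defines a single reduced orbit. A connection on $X$ satisfying (6) determines a representation of $\Gamma^+$. Its traces are the values of flattened loops.

### 3.3 Coproduct

Write $N=N'+N''$, with both parts even when walls are present. Give the labels $a\le N'$ colour 1 and the others colour 2. Grouping the state sum by colours gives Jaeger's formula
$$\Delta(D)=\sum_{\text{colourings}}\Bigl(\prod_{\text{exchanges}}\pm z\Bigr)\,q^{N'\operatorname{rot}_2-N''\operatorname{rot}_1}\,D_1\otimes D_2.\tag{7}$$
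At an exchange the overpassing strand changes from 2 to 1, and the underpassing one from 1 to 2. Sinks and sources have a single colour, and $D_i$ is the diagram of colour $i$.

In a disc or half-disc, the value of $\Delta(D)$ in ranks $N',N''$ is the value of $D$ in rank $N$. Hence $\Delta$ respects the local relations. Using three colours shows that it is coassociative.

Along closed curves the changes $2\to1$ and $1\to2$ are equally numerous. This has two consequences.

First, $\Delta$ *is multiplicative* for stacking on $\Sigma$. Exchanges between two stacked links would change the upper one only from 2 to 1, so none occur.

Second, $\Delta$ *commutes with $\varphi$*. Follow the orientation of the link in $\Sigma$. An exchange between front and back gives two changes $2\to1$, while any other exchange gives one change of each kind. So the former do not occur. This also applies to a single arc, whose net number of changes is at most one.

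Finally, $\Delta$ *respects* (4). Let $N'=m'r$ and $N''=m''r$. In a colouring of $Y_j$ or $B_j$, some inner strands have colour 2 and the remaining outer ones have colour 1. If both colours occur there is exactly one exchange. Each circuit of the cone point has $\operatorname{rot}=1/r$. Therefore
$$\Delta B(u)=B(q^{-m''}u)\otimes B(q^{m'}u).\tag{8}$$
Up to a constant, $\Delta Y(u)$ is $Y(q^{-m''}u)\otimes B(q^{m'}u)$ or $1\otimes Y(q^{m'}u)$, according to the colour of the ends. The two factors in (8) equal
$$\frac{P(q^{-m}u)}{P(q^{m'-m''}u)}\qquad\text{and}\qquad\frac{P(q^{m'-m''}u)}{P(q^{m}u)}.$$
Both relations (4) follow.

We need one more identity. Let $\varepsilon_j$ be the loop of $j$ antisymmetrized strands in an annulus, and set $\mathcal E(u)=\sum_{j=0}^N\varepsilon_j(-u)^j$. Then
$$B(u)=\mathcal E(q^{-1}u)/\mathcal E(qu).\tag{9}$$
To see this, give the annulus a cylindrical metric. Both sides are then group-like, and they agree for $N=1$. The iterated coproduct to rank 1 is injective, since it reduces to the inclusion of the symmetric Laurent polynomials.

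The $\varepsilon_j$ are polynomials over $R$ in the $B_j$. Under (4), identity (9) gives $\mathcal E(u)=\prod_{i=0}^{m-1}P(q^{m-1-2i}u)$. In particular $\varepsilon_N=\pm1$.

## 4. Spectral parameters

We must show that (4) does not make $M_N$ collapse when $q\ne1$.

### 4.1 A single special point

Let $C_N$ be the module of diagrams in a neighbourhood of a special point, with fixed endpoints and with (4) imposed.

**Lemma 4.** *$C_N$ is free of finite rank.*

*Proof.* We first prove finite generation. Near a cone point, induction on crossings reduces every diagram to diagrams whose components lie at different heights and are ascending. A closed component is taken to ascend from its outermost point. Up to a power of $q$, such a component depends only on its ends and its winding number. The tangles $Y_j$ are ascending, so (4) confines the winding numbers to a finite range and makes the closed components scalars. For a corner, use the surjectivity of flattening.

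Next consider the smallest rank, namely $m=1$ at a cone point and $m=2$ at a corner. Impose only $B_j=b_j$ for $j\le r$. Classically, these $r$ traces cut out the orbit (6) and have independent differentials along it. Thus the Koszul complex of the commuting operators $B_j-b_j$ has no $H_1$ modulo $\hbar$, and the quotient has no torsion. Its $\hbar$-adic completion $\hat C$ is free of finite rank and has the same reduction as $C_N$.

We claim that (4) holds in $\hat C$. Without endpoints, $\hat C$ has rank one, so $B(u)$ and $\mathcal E(u)$ are scalar series. With the endpoints of $Y_0$, it has the basis $Y_0,\dots,Y_{r-1}$. Hence the coefficient of $u^r$ in $\tilde P(u)Y(u)$ vanishes for some polynomial $\tilde P\equiv1-u^r$ of degree $r$ with $\tilde P(0)=1$.

Winding the strand further shows that the higher coefficients vanish too. Closing it shows that $G(u)=\tilde P(u)B(u)$ is a polynomial of degree $r$. By (9),
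$$\mathcal E(q^{-1}u)\tilde P(u)=\mathcal E(qu)G(u).$$
Consider the inverse roots that reduce to a given $r$-th root of unity. The polynomials $\tilde P$ and $G$ have one each, say $y$ and $y'$. The polynomial $\mathcal E$ has $m$ of them, say $x_i$. The equality of multisets
$$\{q^{-1}x_i\}\cup\{y\}=\{qx_i\}\cup\{y'\}$$
forces the $x_i$ to be $q^{-1}y,\dots,q^{1-2m}y$. So $B(u)=\tilde P(q^{-2m}u)/\tilde P(u)$. Comparing the first $r$ coefficients of $\log B(u)$ gives $\tilde P(u)=P(q^mu)$, which proves the claim. By Nakayama's lemma, $C_N\to\hat C$ is an isomorphism.

For general $N$, iterate $\Delta$ down to the smallest rank. The target is free. Modulo $\hbar$ the map restricts a covariant on the orbit (6) to its block diagonal points, which is injective. A finitely generated $R$-module with such a map is free. ∎

### 4.2 The whole orbifold

Let $N=|W|$ and $x\in\mathbb T$, viewed as a flat line bundle on the torus $\mathbb R^2/\Lambda$. Take its direct image on $X$, dualizing the sheets whose orientation is opposite to the chart. On a wall, pair the sheets that meet there by the standard skew form. This gives a connection $\rho_x$ satisfying (6). In the associated representation, $\Lambda$ acts by the characters $\lambda\mapsto\pm x^{\det(w)w\lambda}$, $w\in W$.

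**Proposition 5.** *For generic $x$, evaluation at $\rho_x$ lifts to an $R$-linear map $\psi_x:M_N\to R$.*

*Proof.* Remove a small disc around a generic point $p$, and let diagrams end on a marked interval of its boundary. Let $M(V)$ be the resulting module with boundary object $V$. Put $\mathbf M=\bigoplus_VM(V)\otimes V^*$, summed over the simple $U_q(gl_N)$-modules of degree zero.

Arcs from $p$ cut $X$ into discs, half-discs and neighbourhoods of special points. By Section 3.2 and Lemma 4, $\mathbf M$ has no torsion. Its reduction is the degree zero part of $\mathbb C[\mathcal V]$. Here $\mathcal V$ is the smooth affine variety of connections on $X\setminus p$ that satisfy (6) and are framed at the interval. Let $\mu:\mathcal V\to GL_N$ be the monodromy around $p$.

We close the hole as in [BBJ]. The diagrams in its collar form the reflection equation algebra $\mathcal O$, a flat deformation of $\mathbb C[GL_N]$. Its action on $\mathbf M$ deforms $\mu^*$, and its counit fills the hole. Let $\mathcal I$ be the kernel of the counit. Pulling a strand across $p$ changes a diagram by an element of $\mathcal I\mathbf M$. So $M_N$ maps to $\mathbf M/\mathcal I\mathbf M$.

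At a point with $\mu=1$, the cokernel of $d\mu$ is $H^2$ of the adjoint local system. By Poincaré duality it is dual to the space of flat endomorphisms, which must be self-adjoint when $X\ne\Sigma$.

For generic $x$ the $N$ characters of $\Lambda$ are distinct. Take any connection on $X$ with the same traces as $\rho_x$. Its representation of $\Gamma^+$ is irreducible if $X=\Sigma$. Otherwise it is a sum of two inequivalent irreducibles exchanged by the duality. In both cases $d\mu$ has corank one.

Invariants separate disjoint closed invariant sets. Hence there is an invariant function $f$ with $f(\rho_x)\neq0$ that vanishes wherever $\mu=1$ and the corank exceeds one. By Section 3.1, $f$ lifts to a combination $\hat f$ of links in $\Sigma$ that avoid the collar. Its action on $\mathbf M$ commutes with $\mathcal O$.

Let $\varepsilon\in\mathcal O$ be the central loop $\varepsilon_N$. Strands labelled by the $N$-th exterior power can be reconnected freely, and they pass freely through objects of degree zero. So the product of such loops around all cone points of $\Sigma$ and all preimages of $p$ is 1. The former act by $\pm1$ and the latter by $\varepsilon$. Since $\det\mu(\rho_x)=1$, we get $\varepsilon^2=1$ on $\mathbf M$.

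Let $\mathbf M'$ be obtained by inverting the operator $\hat f(1+\varepsilon)$. It is a torsion free module over $\mathcal O'=\mathcal O/(\varepsilon-1)$, a flat deformation of $\mathbb C[SL_N]$. On the corresponding open subset of $\mathcal V$, the map $\mu$ to $SL_N$ is a submersion along $\mu^{-1}(1)$. Hence
$$\operatorname{Tor}_1^{\mathcal O'}(R,\mathbf M'/\hbar)=\operatorname{Tor}_1^{\mathbb C[SL_N]}(\mathbb C,\mathbf M'/\hbar)=0.$$
It follows that $\mathbf M'/\mathcal I\mathbf M'$ has no torsion. Its completion is topologically free, so every functional on its reduction lifts. We lift evaluation at $\rho_x$ and pull it back to $M_N$. ∎

## 5. Cocommutativity

### 5.1 Closed geodesics as a basis

Put $d=|W^+|$. Let $A_m$ be the module $M_{md}$ for $\Sigma$, which is an algebra under stacking. For each $W^+$-orbit of nonzero $\lambda\in\Lambda$, fix a diagram $\chi_\lambda$ by slightly perturbing a closed geodesic of period $\lambda$. It can be drawn with length arbitrarily close to $|\lambda|$. Let $A_m^{<\tau}$ be the span of the diagrams of Euclidean length less than $\tau$.

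**Lemma 6.** *$A_m^{<\tau}$ is spanned by the products $\chi_{\lambda_1}\cdots\chi_{\lambda_k}$ with $k\le m$ and $\sum|\lambda_i|<\tau$. One order of the factors suffices.*

*Proof.* Choose circles around the cone points and arcs cutting the rest of $\Sigma$ into discs. By averaging over nearby positions, a diagram of length less than $\tau$ meets some isotopic copy of this system a bounded number of times. By Lemmas 3 and 4, $A_m^{<\tau}$ lies in a finitely generated module, and so is finitely generated. By Nakayama's lemma we may work modulo $\hbar A_m^{<\tau}$.

We may now change crossings and remove curls. By (6) we may also pull strands across cone points. Thus any generic homotopy that keeps the length below $\tau$ is allowed.

Lift a component to the plane. If its holonomy is a nonzero translation, straighten it linearly and slide it to the chosen geodesic. If it is a rotation or the identity, contract it linearly to a fixed point. It then becomes $0$ or $N$, respectively. These homotopies do not increase length, and we are left with products of the $\chi_\lambda$.

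Suppose there are more than $m$ factors. Slide $m+1$ of them close to a cone point of order $d$, or to any point if $d=1$. There the projector $\Pi=\frac1d\sum_{j<d}g^j$ has rank $m$. Hence
$$\sum_{\pi\in S_{m+1}}\operatorname{sgn}(\pi)\,\pi\circ\Pi^{\otimes(m+1)}=0$$
in the reduction of the local module. Insert this identity into the $m+1$ curves, at an arbitrarily small cost in length. Since rotations contribute zero, the term $\pi=1$ is $d^{-m-1}$ times the original product. All other terms have fewer components. Induction completes the proof. ∎

Let $Z=\mathbb C[\mathbb T]^{W^+}$. At $\rho_x$ the loop $\chi_\lambda$ has the value $\sum_{w\in W^+}x^{w\lambda}$. Apply Proposition 5 to $\Gamma^+$. It shows that $1$ and the $\chi_\lambda$ are independent over $R$. So they form a basis of $A_1$, and $A_1/\hbar=Z$.

Modulo $\hbar$, the iterated coproduct $A_m\to A_1^{\otimes m}$ sends $\chi_\lambda$ to the sum of its copies in the $m$ factors. The products of at most $m$ such sums form a basis of the symmetric tensors. With Lemma 6 this gives
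$$A_m\ \text{is free},\qquad A_m\hookrightarrow A_1^{\otimes m},\qquad A_m/\hbar=(Z^{\otimes m})^{S_m}.\tag{10}$$

### 5.2 Rigidity of the coproduct

**Theorem 7.** *On every flat orbifold $X$, the image of $\Delta:M_{2N}\to M_N\otimes M_N$ consists of symmetric tensors.*

*Proof.* We begin with the two algebra homomorphisms $\Delta,\Delta^{\rm op}:A_2\to A_1\otimes A_1$. They agree modulo $\hbar$. Suppose they differ, and let $\hbar^k$ be the exact power dividing their difference. Then $\hbar^{-k}(\Delta-\Delta^{\rm op})$ reduces to a nonzero derivation
$$D:(Z\otimes Z)^{S_2}\longrightarrow Z\otimes Z.$$
The group $(W^+\times W^+)\rtimes S_2$ acts freely on $\mathbb T\times\mathbb T$ outside codimension two. So $D$ lifts uniquely to a regular vector field on $\mathbb T\times\mathbb T$, invariant under $W^+\times W^+$. Write it as a finite sum
$$D(x^\lambda y^{\lambda'})=\sum_{s,s'\in\Lambda}\bigl(\eta_{s,s'}(\lambda)+\eta'_{s,s'}(\lambda')\bigr)x^{\lambda+s}y^{\lambda'+s'}$$
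with linear forms $\eta_{s,s'},\eta'_{s,s'}$.

A colouring divides the length of a diagram between the two colours. By Lemma 6, every monomial $x^\nu y^{\nu'}$ in $D(\chi_\lambda)$ therefore satisfies
$$|\nu|+|\nu'|\le|\lambda|.\tag{11}$$
In $A_2/\hbar$ we have $\chi_\lambda=\sum_w(x^{w\lambda}+y^{w\lambda})$. For long $\lambda$, the monomials that $D$ produces from different terms of this sum are distinct.

Suppose $\eta_{s,s'}\ne0$ with $(s,s')\ne(0,0)$. Choose a long $\lambda$ with $\eta_{s,s'}(\lambda)\ne0$ and $\lambda\cdot s\ge0$. Then $|\lambda+s|+|s'|>|\lambda|$, contrary to (11). The same argument applies to $\eta'$.

Only $\eta_{0,0}$ and $\eta'_{0,0}$ remain. If $d>1$, they vanish by invariance under rotation. If $d=1$ and $\lambda$ is primitive, then $\chi_\lambda$ is a simple straight curve and $\Delta\chi_\lambda=\chi_\lambda\otimes1+1\otimes\chi_\lambda$. So they vanish again. Thus $D=0$, a contradiction.

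By coassociativity, the image of $A_{2m}$ in $A_1^{\otimes2m}$ is now fixed by every adjacent transposition, and hence by $S_{2m}$. By (10), its image in $A_m\otimes A_m$ is symmetric. Finally, $\varphi$ is surjective and commutes with $\Delta$, which gives the statement for $X$. ∎

## 6. Commuting Hamiltonians

### 6.1 Matrix products as diagrams

We prove Lemma 1. Consider the map $e_I\otimes e_J\mapsto(-q^{-1})^{\operatorname{inv}(I,J)}e_{I\cup J}$, taken to be zero when $I\cap J\neq\emptyset$. This map and its transpose are antisymmetrizers, up to factors depending only on the sizes. We ignore such factors below.

Combine the two maps to move one strand between two adjacent edges. Moving layer $c$ has weight $(-q^{-1})^{\#\{a\in I:a>c\}+\#\{a\in J:a<c\}}$. After conjugation by the sign in (2), the two resulting operators are
$$E^\pm=\sum_c Q^{-(H_{c+1}+H_{c+2}+\cdots)}E_c^\pm\tag{12}$$
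with $Q=q$. Here $E_c^\pm$ changes $\mp$ to $\pm$ in position $c$. The operator $H_c$ is $\pm1$ on the states $\pm$ and 0 on the other two.

For a wall on the right, split off the two rightmost strands and end them in a sink, or bring in two from a source. For pair $c$ the splitting contributes $q^{-2\#\{a\in I:a>2c\}}$. The quarter turn contributes a constant times $q^{-2c}$. We obtain (12) with $Q=q^2$. A wall on the left gives the same operators with $+$ and $-$ exchanged.

The operators (12) and the weight projections generate the image of $U_Q(sl_2)$ on a sum of tensor powers of the doublet. All its intertwiners are composed of the vector $(+-)-Q(-+)$ and the covector of the same form. By (1), both are fixed by $t\otimes t$.

So $\mathsf K$, and $\mathsf L$ without its sign, commute with all intertwiners. By the double centralizer theorem they lie in that image, after inverting $\hbar$. Lemma 3 removes the denominators. ∎

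### 6.2 Commutativity

We prove Theorem 2(i) by computing $\Delta T_{2N}$. The matrix products (2) and (3) split into the first $N$ and the last $N$ layers. Two corrections occur.

The first comes from the bent legs. At a crossing, a layer with weight $\mathbf a^\mp$ turns by $\pm\theta_v$, and every other layer has total turning zero. At a reflection point the same holds for a pair of layers, apart from a constant which cancels between the two colours. By (7), colour 1 is therefore conjugated by $\kappa^{-N}$ and colour 2 by $\kappa^N$. The factors in (5) absorb this, since
$$\kappa^{2N}\,(\kappa^{-N}T_N^\circ\kappa^N)(\kappa^NT_N^\circ\kappa^{-N})\,\kappa^{2N}=T_NT_N.$$
Here the two copies are multiplied in $\mathcal A$ and take values in separate copies of $M_N$.

The second correction comes from the sign in (2). Its mixed part is $(-1)^{|I_2||J_1|+|\tilde I_2||\tilde J_1|}$, where the subscripts denote colours. The edges carrying an odd number of strands of colour $i$ form a cycle $c_i$ modulo 2. Pushing $c_2$ slightly to the right shows that the product of these signs is $(-1)^{c_1\cdot c_2}$.

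The module $M_N$ is graded by $H_1(X;\mathbb Z/2)$, the homology of the underlying surface. Let $T^\alpha$ be the graded components of $T_N$. We have shown
$$\Delta T_{2N}=\sum_{\alpha,\beta}(-1)^{\alpha\cdot\beta}\,T^\alpha T^\beta\ \in\ \mathcal A\otimes M_N\otimes M_N.$$
The sign is symmetric. So Theorem 7 gives $[T^\alpha(\psi),T^\beta(\psi')]=0$ for all $\alpha,\beta$. Summing proves (i). ∎

### 6.3 Classical limit as a determinant

Set $q=1$. Then $\mathsf L$ is induced by $t\otimes1$ on the exterior algebra of $\mathbb C^2\otimes\mathbb C^N$. Similarly, $\mathsf K$ lies in the group generated by pair creation and annihilation. Both are fermionic Gaussians.

Their ordinary contraction differs from the fermionic one by Kasteleyn signs [Ci]. Explicitly, cut $X$ to a disc. There the two contractions differ by parity operators at some extrema of the edges. Regluing produces $(-1)^{jj'}$ for interlaced cuts crossed by $j$ and $j'$ strands. A twisted cut produces $(-1)^{j(j-1)/2}=i^{j^2}i^{-j}$.

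All these factors multiply the fields by roots of unity or depend only on the class in $H_1(X;\mathbb Z/2)$. We absorb the latter into $\psi_x$.

The connection $\rho_x$ has a basis indexed by the sheets of $\mathbb R^2/\Lambda\to X$. In this basis the contraction is a single layer free fermion model on the preimage $\tilde{\mathcal G}$ of $\mathcal G$. This preimage is an arrangement of closed straight lines. A crossing of $\mathcal G$ has $N$ preimages and a reflection point has $N/2$.

Orient the lines over a trajectory to agree with the arrows over one fixed edge. Wherever the arrow and this orientation disagree, exchange particles and holes. Every vertex then conserves particle number, and its vacuum weight is $\pm1$, $\pm\mathbf k$ or $\pm\mathbf K$. After division by this weight, it is the second quantization of a $2\times2$ matrix $(s_{ij})$ indexed by the two lines.

Write $a$ for all the $2n$ variables $\mathbf a_v^\pm,\mathbf A_v^\pm$, and expand around $a=0$, $\mathbf k=\mathbf K=1$. The diagonal entries $s_{ii}$ are nonzero there, the other two vanish, and
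$$\frac{s_{12}s_{21}}{s_{11}s_{22}}=\pm a_v^+a_v^-+O(a^4).\tag{13}$$
The sign depends only on which edges were complemented. It is therefore the same at all preimages of $v$.

Let $S(x)$ be the matrix on the edges of $\tilde{\mathcal G}$ assembled from these blocks, the fields and the holonomy $x$. Gaussian integration gives
$$T(\psi_x)\equiv U\det\bigl(1-S(x)\bigr)\pmod\hbar,\tag{14}$$
where $U$ is a nonzero monomial in $x$, $\mathbf k_v$ and $\mathbf K_v$. The right side is a Laurent polynomial in $x$. Its value at any $x$ is a linear combination of its values at generic points. So it is the reduction of some $T(\psi)$ for every $x\in\mathbb T$.

### 6.4 Completeness

We prove Theorem 2(ii). At $a=0$ the determinant is
$$\prod_\ell(1-\zeta_\ell x^{\lambda_\ell}),$$
where $\ell$ runs over the lines of $\tilde{\mathcal G}$ and $\lambda_\ell$ is the period. Over a trajectory $\gamma$ the periods are $\det(w)w\lambda_\gamma$. Up to roots of unity, the corresponding $\zeta_\ell$ all equal one product $\prod_{e\subset\gamma}\xi_e^{\pm1}$.

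For generic fields no three factors vanish together. Indeed, suppose three do, and take a nontrivial integer relation $\sum_{i=1}^3n_i\lambda_{\ell_i}=0$. Genericity forces the $n_i$ to sum to zero over each trajectory. Then two periods over one trajectory coincide, or three are collinear as points. This is impossible, since they are distinct points of a circle.

Take two nonparallel lines $\ell,\ell'$. Call the common zeros of their factors *nodes*. The nodes form a coset of the character group of $\Lambda/(\mathbb Z\lambda_\ell+\mathbb Z\lambda_{\ell'})$, whose order is $|\ell\cap\ell'|$.

At a node and $a=0$, the matrix $1-S(x)$ has one zero mode on each of the two lines. First order perturbation on these modes gives
$$\det(1-S(x))=c_x\alpha_x\beta_x+O(a^3),\qquad \alpha_x=\sum_{v\in\ell\cap\ell'}h_v(x)s_v,\quad\beta_x=\sum_{v\in\ell\cap\ell'}h_v(x)^{-1}s'_v,$$
with $c_x\ne0$. Here $s_v,s'_v$ are the linear parts of the normalized off-diagonal entries, so that $s_vs'_v=\pm a_v^+a_v^-$ by (13). The number $h_v(x)$ is the ratio of the two zero modes at $v$.

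For $v\ne v'$, the ratio $h_v/h_{v'}$ is a constant times $x^\nu$. Here $\nu$ is the class of a cycle that joins $v$ and $v'$ along $\ell$ and returns along $\ell'$. This class is not in $\mathbb Z\lambda_\ell+\mathbb Z\lambda_{\ell'}$. Averaging over the nodes thus kills the cross terms:
$$\frac1{|\ell\cap\ell'|}\sum_x\alpha_x\beta_x=\sum_{v\in\ell\cap\ell'}\pm a_v^+a_v^-.$$
Now sum over all pairs of lines. Each vertex of $\mathcal G$ receives the coefficient $\pm N$ or $\pm N/2$. So a linear combination of the products $\alpha_x\beta_x$ is a nondegenerate quadratic form in $2n$ variables. Consequently, the factors of the nonzero products span all linear forms.

Select nonzero products successively, each having a factor outside the span of the earlier factors. Each step enlarges the span by at most two dimensions, so there are at least $n$ steps. Each new product is algebraically independent of the earlier ones, because it involves a new variable.

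These products are the lowest terms of the corresponding functions (14), which are therefore algebraically independent too. A polynomial relation among their lifts $T(\psi)$, divided by a power of $\hbar$, would reduce to a nontrivial relation among them. This proves (ii). ∎

## 7. Concluding remarks

We have obtained a completely integrable $q$-boson layer on every compact flat orbifold of dimension two. The table lists the number $N$ of layers and the number of free parameters in (4).

| $X$ | $\Gamma$ | $N$ | parameters |
|---|---|---|---|
| torus | p1 | 1 | 0 |
| annulus, Möbius strip, Klein bottle | pm, cm, pg | 2 | 0 |
| spheres with cone points | p2, p3, p4, p6 | 2, 3, 4, 6 | 4, 6, 7, 8 |
| rectangle and three triangles | pmm, p3m1, p4m, p6m | 4, 6, 8, 12 | 4, 6, 7, 8 |
| discs with cone points | pmg, cmm, p31m, p4g | 4, 4, 6, 8 | 2, 3, 4, 4 |
| projective plane with cone points | pgg | 4 | 2 |

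Several questions remain.

(i) Diagonalize the Hamiltonians. On the spheres, $A_1$ has the same classical limit and the same number of cone parameters as the spherical algebras of types $D_4,E_6,E_7,E_8$ in [EOR]. This suggests spectral curves on quantized del Pezzo surfaces.

(ii) Find the operator that moves a trajectory across a corner. It would be the next member of the series formed by the 3D $\mathscr R$ and the 3D $\mathscr K$.

(iii) Treat walls of type B, where $K$ acts on single layers and $Sp_N$ is replaced by $O_N$.

## Appendix A. Identities at a wall

Let $\omega$ be the covector of a sink and $\sigma$ the positive crossing. The rules of Section 2.3 give $\sigma-\sigma^{-1}=z$ and $\omega\sigma=-q^{-1}\omega$. Sources behave in the same way.

**Removing a sink and a source.** Take an adjacent sink and source and join their inner legs. Suppose an outer leg has label $a$, with partner $\bar a$ in its pair. The two wall weights multiply to $q^{\pm(\bar a-a)}$, with the upper sign if the inner arc turns clockwise. The turning weight of that arc is $q^{\mp(\bar a-a)}$ times that of an arc labelled $a$. So the diagram equals an arc that does not touch the wall.

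In a flattening, either neither pair of legs is crossed, or both are crossed with opposite signs. In the latter case the factors $-q$ and $-q^{-1}$ cancel. Hence an arc can be moved through a wall.

**Moving a crossing.** A crossing can be moved through a wall if
$$(\omega\otimes\omega)\sigma_2\sigma_1=(\omega\otimes\omega)\sigma_2\sigma_3.\tag{15}$$
Since $(\omega\otimes\omega)(\sigma_1-\sigma_3)=0$, we may replace $\sigma_2$ by $\sigma_2^{-1}$ here.

First suppose all four labels belong to one pair. Then $\sigma_i=q-U_i$ with $U=\omega^{T}\omega$. The Temperley-Lieb relations give
$$(\omega\otimes\omega)U_2U_1=\omega\otimes\omega=(\omega\otimes\omega)U_2U_3,$$
and (15) follows.

Next suppose two different pairs occur. Identify this weight space with the regular representation of the Hecke algebra. Then $\omega\otimes\omega$ is proportional to $y(1+\sigma_2\sigma_1\sigma_3\sigma_2)$, where $y=(1-q^{-1}\sigma_1)(1-q^{-1}\sigma_3)$. Using $\sigma_1\sigma_3(\sigma_1-\sigma_3)=\sigma_3-\sigma_1$, we find
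$$y(1+\sigma_2\sigma_1\sigma_3\sigma_2)\sigma_2^{-1}(\sigma_1-\sigma_3)=y(\sigma_2^{-1}-\sigma_2)(\sigma_1-\sigma_3)=-zy(\sigma_1-\sigma_3)=0.$$

**Sliding along the wall.** Identity (15) is equivalent to
$$(\omega\otimes\omega)\sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}=\omega\otimes\omega.$$
Thus a sink slides past another sink, with its front leg above and its back leg below. By the first identity a source is inverse to a sink, so the same holds when either is replaced by a source. This makes the action of links in Section 3.1 well defined.

## Appendix B. Examples

**Three lines on a torus.** Take three lines at mutual angles $2\pi/3$, meeting once pairwise. The coefficients of $T_1^\circ$ are multiples of $\mathbf k_i\mathbf k_j$, together with a combination of $1$, $\mathbf a_1^+\mathbf a_2^+\mathbf a_3^+$ and $\mathbf a_1^-\mathbf a_2^-\mathbf a_3^-$. These do not commute. They do commute after multiplication on both sides by $\kappa=(\mathbf k_1\mathbf k_2\mathbf k_3)^{-1/3}$. So the angles in (5) are needed.

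**A diamond in a square.** Take $P=1-u^2$ at every corner and number the four reflection points cyclically. At $q=1$, apart from the constant coefficients of the monomials, one Hamiltonian has the form
$$H=\mathbf D\Bigl[\mathbf A_2^+\mathbf A_4^-+\mathbf A_2^-\mathbf A_4^++\sum_\pm\mathbf A_1^\pm\mathbf A_3^\pm\bigl((\mathbf A_2^\pm)^2+(\mathbf A_4^\pm)^2\bigr)+(\mathbf A_1^+\mathbf A_3^-+\mathbf A_1^-\mathbf A_3^+)(\mathbf K_2^2+\mathbf K_4^2)\Bigr]\mathbf D,$$
where $\mathbf D=(\mathbf K_2\mathbf K_4)^{-1/2}$. Another, $H'$, is obtained by $(1,3)\leftrightarrow(2,4)$. A direct calculation shows that $H$ and $H'$, as written, commute for every $q$ with each other and with $\mathbf K_1\mathbf K_3\mathbf K_2^{-1}\mathbf K_4^{-1}$.
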